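\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exponential multimode enhancement of ion-photon entanglement distribution, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A network node with $N$ memory qubits is usually expected to distribute entanglement over a long fiber at most $N$ times faster than a node with one. It is proved that, for $N\geq2$, this factor can be exceeded at every Bell state fidelity $1/2<F<1$, and that it cannot at $F=1$. A protocol is given whose enhancement, at equal fidelity, approaches $2^N-1$ as $F\to1/2$: seven instead of three for a three-ion node. Upper bounds show that this value is asymptotically optimal in $N$, and determine the optimal enhancement up to a constant factor for every $N$ and $F$. The results are analytical and concern ideal operations in the limit of high photon loss.
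\end{abstract}

\maketitle

\section{Introduction}

In a quantum network, stationary qubits are linked by photons that are entangled with them \cite{Kimble,Wehner}. Over long distances most of those photons are lost, and a qubit stays occupied until the fate of its photon is known. The entanglement rate is then set by the loss, the signal travel time and the size of the node's memory.

Multimode operation sends several photons within one travel time \cite{Simon}. Krutyanskiy \emph{et al.}\ \cite{Krut} used three trapped ions, each entangled with its own photon, over 101~km of fiber. They obtained a rate 2.3(1) times that of a single ion, against an ideal factor of three. Later experiments interfaced ten ions \cite{Canteri} and transported ion chains \cite{You}. Cui \emph{et al.}\ \cite{Cui} reached a factor of 15.6 over 12~km with four ions, exciting each one repeatedly to make up for a branching ratio of 6\%. Each ion still supplied at most one signal photon per round, so that once emission is efficient the gain is linear in the number of qubits, as it is in the models of Ref.~\cite{vanDam}. Propp \emph{et al.}\ \cite{Propp} compared rates at equal fidelity, and improved single-click links between unequal nodes by splitting one weak excitation over many modes.

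A node only has to produce the partner of the photon that arrives. Its memory is therefore a random access code \cite{Nayak} for halves of Bell pairs. Upper bounds for codes of this kind were given in Refs.~\cite{DFW,Sak}. For the harder task of recovering all the halves at once, the memory required is the rate-distortion function of Devetak and Berger \cite{DB,WDHW}. To our knowledge, the largest enhancement available to an $N$-qubit node has not been determined.

This paper has two main results. First, the factor $N$ is exceeded by entangling the photons with the register as a whole and choosing the readout after the herald. The enhancement at equal fidelity then reaches any value below $2^N-1$. Second, upper bounds are proved that match our protocols up to a constant factor for all $N$ and all fidelities, and to leading order in three limits. No experiment or simulation is reported.

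\section{Model and sequence}

An attempt has three parts: photon generation, waiting and decoding.

During photon generation the node emits $M$ photons in separate time bins, each carrying a polarization qubit with basis $\ket H,\ket V$. Any local operations are allowed. The node may keep an unlimited classical record, on which $M$ may depend. During the wait, its quantum memory $A$ has dimension $D=2^N$.

Each photon is detected independently with a probability $\eta$ that does not depend on polarization. Any detection is a success, as in Ref.~\cite{Krut}, and no success is discarded afterwards. If several photons are detected, one is chosen at random. An attempt of duration $\tau$ thus gives a rate $[1-(1-\eta)^M]/\tau$. We work in the limit $M\eta\ll1$, with $\tau$ set by the travel time, where the rate is $M\eta/\tau$. In Ref.~\cite{Krut}, $\eta\approx7\times10^{-4}$.

After learning that photon $i$ was detected, the node applies a decoder. This is any quantum channel from $A$ to an output qubit $Q$, and may depend on $i$ and on the record. The resulting state $\sigma_i$ of $Q$ and the photon has the fidelity
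\begin{equation}
F_i=\bra\Phi\sigma_i\ket\Phi,\qquad
\ket\Phi=\frac{\ket{0,H}+\ket{1,V}}{\sqrt2}.
\end{equation}
A polarization rotation at the receiver can be absorbed into the decoder. We call $\delta_i=2F_i-1$ the \emph{excess}. A positive excess certifies entanglement. The total excess is $\Delta=\sum_i\delta_i$.

Fix $1/2<F\le1$ and put $\delta=2F-1$. Let $G_N(F)$ be the supremum of the mean number of photons per attempt, over protocols whose fidelity averaged over photons is at least $F$. The multimode enhancement is
\begin{equation}
E_N(F)=\frac{G_N(F)}{G_1(F)}=\delta\,G_N(F).
\label{eq:E}
\end{equation}
The second equality is the statement that one qubit supports exactly $1/\delta$ photons, and is proved in Appendix~\ref{app:single}.

The comparison is made at equal fidelity because rate can be bought trivially. An extra photon $\ket H$, decoded by preparing $\ket0$, has zero excess. By padding with such photons, any protocol with mean total excess $\Delta$ and fidelity at least $F$ shows that $E_N(F)\geq\Delta$. One Bell pair per qubit gives $\Delta=N$, the ideal value of Ref.~\cite{Krut}. No protocol that decodes each photon from a single qubit of the register does better, since each qubit contributes at most one to $\Delta$.

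\section{Results}

Our first protocol uses one memory state $\ket0$ as a reference and $K\le2^N-1$ further states $\ket1,\dots,\ket K$. The $M=Km$ photons form $K$ blocks of $m$, with photon $i$ in block $k(i)$. The node prepares
\begin{equation}
\ket\Psi=\alpha\ket0\ket{H\cdots H}+\frac{\beta}{\sqrt M}\sum_{i=1}^M\ket{k(i)}\ket{V_i},
\label{eq:state}
\end{equation}
where $\ket{V_i}$ has photon $i$ vertical and all others horizontal. When photon $i$ is heralded, the node maps $\ket0$ and $\ket{k(i)}$ coherently onto the output states $\ket0$ and $\ket1$. It resets every other memory state to $\ket0$. For $K=1$ this is a W-type state, familiar from entanglement sharing \cite{KBI} and analogous to the split excitation of Ref.~\cite{Propp}. Here, each further memory \emph{level} serves a further block of photons.

Appendix~\ref{app:protocol} shows that, for the best $\alpha$ and $\beta$, every photon has the excess $\Delta_m/M$, where
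\begin{equation}
\Delta_m=\frac{\sqrt{(m-1)^2+4Km}-(m-1)}{2}.
\label{eq:Delta}
\end{equation}
This tends to $K$ as $m\to\infty$. The state can be generated one photon at a time, with only the $K+1$ levels occupied between time bins. Taking $K=2^N-1$ gives
\begin{equation}
\lim_{F\to1/2}E_N(F)\geq2^N-1 .
\label{eq:lower}
\end{equation}
Table~\ref{tab} gives values for three qubits. At $F=4/7$, for example, the register supports 28 photons, where three separately used qubits support at most 21.

\begin{table}[t]
\caption{\textbf{A three-qubit node.} Values of Eq.~\eqref{eq:Delta} for $K=7$. The column $3/\delta$ is the largest mean photon number at the same fidelity when each photon is decoded from one qubit, for which the enhancement is three.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ & $F$ & Photons $M$ & $3/\delta$ & Enhancement\\ \hline
2 & 0.617 & 14 & 12.8 & 3.27\\
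4 & $4/7$ & 28 & 21 & 4\\
10 & $15/28$ & 70 & 42 & 5\\
30 & $18/35$ & 210 & 105 & 6
\end{tabular}
\end{ruledtabular}
\end{table}

Some gain remains at every fidelity below one. For $N\geq2$, choose $m$ with $\Delta_m>N$. Run this protocol with probability $q>0$, and otherwise send $N$ Bell pairs. The mean total excess is above $N$, and the fidelity tends to one as $q\to0$. Hence
\begin{equation}
E_N(F)>N\qquad(N\geq2,\ 1/2<F<1).
\end{equation}

Our second protocol is for large registers. The node entangles many copies of the $K=1$ state, with $\beta^2=\lambda<1/2$, and keeps only the typical subspace of the memory \cite{Schumacher}. Let $\bar E(F)=\lim_{N\to\infty}E_N(F)/N$, and let $h$ be the binary entropy in bits. Appendix~\ref{app:large} shows that
\begin{equation}
\bar E(F)\geq\frac{m\delta}{h(\lambda)}\quad\text{if}\quad
\delta<2\sqrt{\frac{\lambda(1-\lambda)}{m}}-\lambda+\frac\lambda m .
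\label{eq:large}
\end{equation}
The case $m=1$ is the Devetak--Berger code, which needs $h\big(\tfrac12+\sqrt{F(1-F)}\big)$ qubits per photon \cite{DB}. Larger $m$ exploits the fact that only one photon is decoded. As $F\to1/2$ it doubles the Devetak--Berger rate.

We now ask how far these protocols are from optimal. Appendices~\ref{app:local}--\ref{app:dim} prove that
\begin{align}
E_N(F)&\le\frac{N\delta}{1-h(F)},\label{eq:ub1}\\
E_N(F)&\le\frac{4N\ln2}{\delta\,\max\{2,\ln(1/3\delta)\}},\label{eq:ub2}\\
E_N(F)&\le2^N-1+10\sqrt{N2^N}+48N,\label{eq:ub3}
\end{align}
where $1/3\delta$ means $1/(3\delta)$. The first has the form of Nayak's bound for encoded classical bits \cite{Nayak}. The other two supply the logarithm and the dependence on dimension that are needed to match the protocols.

The optimum is thereby fixed in three limits. At unit fidelity, Eq.~\eqref{eq:ub1} gives $E_N(1)=N$, so the ideal value of Ref.~\cite{Krut} cannot be improved there. At the entanglement threshold, Eqs.~\eqref{eq:lower} and \eqref{eq:ub3} give
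\begin{equation}
\sup_FE_N(F)=2^N\,[1+o(1)]\qquad(N\to\infty).
\end{equation}
For large registers, Eqs.~\eqref{eq:large} and \eqref{eq:ub2} give
\begin{equation}
\bar E(F)=\frac{4+o(1)}{\delta\log_2(1/\delta)}\qquad(\delta\to0).
\label{eq:sharp}
\end{equation}
Moreover, for every $N\geq1$ and $1/2<F\le1$ (Appendix~\ref{app:law}),
\begin{equation}
\frac B{16}\le E_N(F)\le33B,\quad
B=\min\Big\{2^N,\frac{N}{\delta\log_2(2/\delta)}\Big\}.
\label{eq:law}
\end{equation}
The enhancement can thus grow exponentially until the register holds about $\log_2(1/\delta)$ qubits, and linearly from then on. If each decoder has only one Kraus operator of rank two, as in our first protocol, then $2^N-1$ is the exact supremum for every $N$ (Appendix~\ref{app:single}).

Finally, we relate these results to the 101~km link. Suppose that a fraction $b$ of the clicks are unpolarized background counts. Every protocol then has the observed fidelity $(1-b)F+b/4$, so comparisons at equal fidelity are unchanged. The published background of 2~counts per second in 50~$\mu$s windows \cite{Krut} corresponds to $b\approx0.14$. The 28-photon protocol, with its enhancement of four, would have an observed fidelity of about 0.53 and would still deliver entanglement. It would need shorter wavepackets than those of Ref.~\cite{Krut}, where only about eight photons fit within the travel time.

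At high fidelity the gain is necessarily modest. For $F=0.89$ before background counts, Eqs.~\eqref{eq:large} and \eqref{eq:ub1} give $1.12\le\bar E\le1.56$. For three qubits at that fidelity, mixing in the 28-photon protocol gives an enhancement of only 3.03.

\section{Conclusion and outlook}

The number of memory qubits is the largest possible multimode enhancement only at unit fidelity. At lower fidelity a jointly decoded register does better, by a factor that is exponentially large near the entanglement threshold. Equation~\eqref{eq:law} gives the optimum up to a constant throughout. The gain is in the number of pairs delivered at a given fidelity, and no gain in distillable entanglement is claimed.

Two gaps remain. For unrestricted decoders we have shown that the supremum is $2^N$ to leading order, but not that it equals $2^N-1$. For three qubits our bounds place it between 7 and 49, and we conjecture that it is 7. The exact function $\bar E(F)$ at intermediate fidelity is also open. An experimental test would require entangling gates between emissions and an analysis of gate and emission errors, which are not included here.

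\appendix

\section{Fidelity and generation of the photon train}
\label{app:protocol}

Take $\alpha,\beta\geq0$ with $\alpha^2+\beta^2=1$. The decoder for photon $i$ has the Kraus operator $\ket0\!\bra0+\ket1\!\bra{k(i)}$, and an operator $\ket0\!\bra{k'}$ for every other basis state $\ket{k'}$ of the memory.

After the first Kraus operator, only two terms of Eq.~\eqref{eq:state} overlap with $\ket\Phi$: the reference term and the term $\ket{V_i}$. The other photons are all horizontal in both, so the amplitudes add and contribute $(\alpha+\beta/\sqrt M)^2/2$ to $F_i$. The remaining Kraus operators produce $\ket{0,H}$ with total probability $\beta^2(1-1/K)$, and contribute half of that. Hence
\begin{equation}
\delta_i=\frac{2\alpha\beta}{\sqrt M}+\beta^2\Big(\frac1M-\frac1K\Big).
\label{eq:di}
\end{equation}
The maximum of this quadratic form is the positive root of $\delta_i^2+(1/K-1/M)\delta_i=1/M$, attained at $\beta/\alpha=\sqrt M\delta_i$. For $\Delta=M\delta_i$ that equation reads $\Delta^2+(m-1)\Delta=Km$, which gives Eq.~\eqref{eq:Delta}. It also gives $K-\Delta=\Delta(\Delta-1)/m$ with $1\le\Delta\le K$, so $\Delta_m\to K$.

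To generate the state, start in $\ket0$ and in time bin $i$ apply the isometry
\begin{align}
\ket0&\mapsto\cos\theta_i\ket0\ket H+\sin\theta_i\ket{k(i)}\ket V,\nonumber\\
\ket k&\mapsto\ket k\ket H\qquad(k\geq1),
\end{align}
with $\sin^2\theta_i=\beta^2/[M-(i-1)\beta^2]$. The memory is still in $\ket0$ before bin $i$ with probability $1-(i-1)\beta^2/M$. The term $\ket{V_i}$ therefore has the amplitude $\beta/\sqrt M$, as required.

With a single emitting ion, one scratch level suffices for this step. The amplitude $\sin\theta_i$ is moved to that level by a gate controlled on the other ions. It returns with a $V$ photon, while the two qubit levels emit $H$ and are unchanged. The scratch level is empty between bins.

Without a scratch level one can still take $K=2^{N-1}$. Label the emitter's states $\ket e,\ket g$ and the basis states of the other ions $\ket{y_k}$. Use $\ket k=\ket g\ket{y_k}$ and, during block $k$, the reference state $\ket e\ket{y_k}$. The isometry then acts on the emitter alone. Between blocks, a gate controlled on $\ket e$ moves the reference state.

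\section{Large registers}
\label{app:large}

Two registers can be run side by side, so $G_{N+N'}\geq G_N+G_{N'}$. Together with Eq.~\eqref{eq:ub1}, this shows that $\bar E(F)$ exists.

Take $n$ copies of Eq.~\eqref{eq:state} with $K=1$ and $\beta^2=\lambda$. By Eq.~\eqref{eq:di}, each of the $nm$ photons has the excess on the right of Eq.~\eqref{eq:large}. Fix $0<\epsilon<1/2-\lambda$, and project the $n$ memory qubits onto strings of weight at most $n(\lambda+\epsilon)$. There are at most $2^{nh(\lambda+\epsilon)}$ such strings, so they fit in $N$ qubits for $n=\lfloor N/h(\lambda+\epsilon)\rfloor$. Their total probability tends to one. The normalized projected state therefore approaches the original in trace distance, and all the fidelities converge uniformly. Letting $N\to\infty$ and then $\epsilon\to0$ proves Eq.~\eqref{eq:large}.

The node can prepare the projected state directly. Each block of photons is either all horizontal or in a W state, so any initial segment of the train is supported on at most one vector per allowed string. Every cut in time thus has Schmidt rank at most $2^N$. Such a state can be generated sequentially by a $2^N$-level system \cite{Schoen}.

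For Eq.~\eqref{eq:sharp}, fix $0<\kappa\le1/2$ and put $m=\lfloor\kappa/\delta\rfloor$ and $\lambda=(1+\kappa)^2m\delta^2/4$. Then $\lambda\le9\kappa\delta/16$, and the excess is at least
\begin{equation}
\delta\big[(1+\kappa)\sqrt{1-\lambda}-9\kappa/16\big],
\end{equation}
which is above $\delta$ when $\delta$ is small. Also $h(\lambda)=[1+o(1)]\lambda\log_2(1/\delta)$. Equation~\eqref{eq:large} gives
\begin{equation}
\bar E(F)\geq\frac{4-o(1)}{(1+\kappa)^2\,\delta\log_2(1/\delta)} .
\end{equation}
As $\kappa$ is arbitrary, this matches Eq.~\eqref{eq:ub2}. For $m=1$ one needs $\lambda\sim\delta^2/4$, and the same calculation gives 2 in place of 4.

\section{Information carried by one photon}
\label{app:local}

From here on, entropies other than $h$ are in nats. Let $\sigma$ be a state of $Q$ and one photon, with excess $\delta>0$. Let $J$ be the largest Holevo information that $Q$ holds about the outcome of a projective measurement on the photon.

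Choose a photon basis $\ket0,\ket1$ in which the photon's reduced state is diagonal and $\ket1$ has population $\nu\le1/2$. With the conjugate basis on $Q$, we have $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$. Let $p_{qb}$ be the diagonal entries of $\sigma$, with $Q$ first. Put $c=\operatorname{Re}\bra{00}\sigma\ket{11}$, $\mu=p_{10}+p_{11}$ and $w=p_{01}+p_{10}$. Then
\begin{equation}
\delta=2c-w,\qquad w=\mu+\nu-2p_{11}.
\label{eq:dw}
\end{equation}
We prove the three inequalities
\begin{align}
J&\geq[1-h(F)]\ln2,\label{eq:J1}\\
p_{11}&\le34J,\label{eq:J2}\\
J&\geq j(\delta):=\frac{\delta^2}4\max\{2,\ln(1/3\delta)\}.\label{eq:J3}
\end{align}

The Pauli correlators obey $\langle XX\rangle-\langle YY\rangle=4c$. So one of $\langle XX\rangle$ and $-\langle YY\rangle$ has a value $r\geq2c$. Measure the photon along that axis. The two outcomes are equally likely. Average the resulting classical-quantum state with its image under a $Z$ flip of $Q$ combined with a flip of the outcome. By convexity, this does not increase the Holevo information. The two conditional Bloch vectors of $Q$ now have the common $z$ component $a=1-2\mu$, and opposite transverse components of length at least $r$.

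A qubit with Bloch vector of squared length $u$ has entropy $\ln2-g(u)$, where
\begin{equation}
g(u)=\sum_{k\geq1}\frac{u^k}{2k(2k-1)} .
\end{equation}
It follows that $J\geq g(a^2+4c^2)-g(a^2)$. The function $g$ is increasing and convex with $g(0)=0$, so
\begin{equation}
J\geq g(4c^2)\geq2c^2 .
\label{eq:Jc}
\end{equation}
As $2c\geq\delta$ and $g(\delta^2)=[1-h(F)]\ln2$, this proves Eq.~\eqref{eq:J1}. Convexity also gives
\begin{align}
J&\geq4c^2g'(a^2)=c^2\,\frac{\ln[(1-\mu)/\mu]}{1-2\mu}\nonumber\\
&=c^2\!\int_0^\infty\!\frac{ds}{(s+\mu)(s+1-\mu)}\geq c^2\ln\frac1\mu .
\label{eq:Jlog}
\end{align}
In the last step, $s+1-\mu$ is replaced by $s+1$, and the integral becomes $\ln(1/\mu)/(1-\mu)$.

Next, measure both qubits in the basis $\ket0,\ket1$. The mutual information of the outcomes is at most $J$. Relative entropy is at least the squared Hellinger distance, so $J\geq(\sqrt{p_{11}}-\sqrt{\mu\nu})^2$. Now $\sqrt{\mu\nu}\le(\mu+\nu)/2=p_{11}+w/2$. Also $w/2<c\le\sqrt{J/2}$, and $p_{11}\le\sqrt{p_{11}/2}$ because $p_{11}\le\nu\le1/2$. Therefore
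\begin{equation}
\big(1-\tfrac1{\sqrt2}\big)\sqrt{p_{11}}\le\big(1+\tfrac1{\sqrt2}\big)\sqrt J .
\end{equation}
This proves Eq.~\eqref{eq:J2}, since $(3+2\sqrt2)^2<34$.

The function $j$ is increasing and convex. Indeed, $x^2\ln(1/3x)$ has positive first and second derivatives wherever the logarithm is at least 2, and the slope of $j$ jumps upward at the junction. It is therefore enough to prove $J\geq j(x)$ for $x=2c$. By Eq.~\eqref{eq:Jc}, the only way for this to fail is $J<(x^2/4)\ln(1/3x)$. Since $x\ln(1/3x)\le1/(3e)$, Eq.~\eqref{eq:J2} would then give $p_{11}<34x/(12e)<2x$. Hence $\mu\le p_{11}+w<3x$, and Eq.~\eqref{eq:Jlog} gives $J\geq(x^2/4)\ln(1/3x)$. This contradiction proves Eq.~\eqref{eq:J3}.

\section{Bounds from the entropy of the memory}
\label{app:entropy}

We measure the photons one by one and follow the entropy of the memory. This is the method used for monogamy relations in Refs.~\cite{KW,Yang} and for de Finetti theorems in Ref.~\cite{BH}. The measurements are only a device in the proof.

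Fix the classical record, and with it $M$, the joint state and the decoders. Take the photons in a uniformly random order. Measure each in the basis that attains $J$ for its decoded state, conditioned on the earlier outcomes. After $t$ measurements, let $U_t$ be the set of unmeasured photons, and let $\delta_i^{(t)}$ and $J_i^{(t)}$ refer to their conditional decoded states. Let $S_t$ be the mean conditional entropy of $A$, so that $0\le S_t\le N\ln2$.

A measurement lowers the mean entropy of $A$ by the Holevo information that $A$ holds about the outcome. The decoder cannot increase that information, so
\begin{equation}
S_t-S_{t+1}\geq\frac1{M-t}\,\mathbb E\sum_{i\in U_t}J_i^{(t)} .
\label{eq:chain}
\end{equation}
Measuring other photons leaves the average state of $A$ and photon $i$ unchanged. The order is independent of the outcomes, and $i\in U_t$ with probability $1-t/M$. Hence
\begin{equation}
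\mathbb E\sum_{i\in U_t}\delta_i^{(t)}=\Big(1-\frac tM\Big)\Delta .
\label{eq:mart}
\end{equation}

Let $f(\delta)$ be either $g(\delta^2)$ or $j(\delta)$, extended by zero to $\delta\le0$. Both functions are convex and nondecreasing, and $J\geq f(\delta)$ by Appendix~\ref{app:local}. Jensen's inequality with Eqs.~\eqref{eq:chain} and \eqref{eq:mart} gives $S_t-S_{t+1}\geq f(\Delta/M)$. Summing over $t$ gives $Mf(\Delta/M)\le N\ln2$. Averaging over records, and using Jensen's inequality with weights proportional to $M$, we obtain
\begin{equation}
G_N(F)\,f(\delta)\le N\ln2 .
\end{equation}
The two choices of $f$ give Eqs.~\eqref{eq:ub1} and \eqref{eq:ub2}.

\section{Bound from the dimension of the memory}
\label{app:dim}

We first show that, for any state, any decoders, any set $I$ of photons and any choice of photon bases (with conjugate bases on $Q$),
\begin{equation}
\sum_{i\in I}\big(\delta_i-2p_{11}^{(i)}\big)\le D-1 .
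\label{eq:BS}
\end{equation}
The argument bounds a commutator by a dimension, in the spirit of the Berger--Shaw inequality \cite{BS}.

Let $\ket\psi$ purify the joint state. Write $R$ for the photons together with the purifying system. Let $\Pi$ project onto the support of the reduced state of $R$, so that $\Pi$ has rank at most $D$. Let $b_i=\ket0\!\bra1$ act on photon $i$, and dilate that photon's decoder to an isometry $W_i$ on $A$. Then
\begin{equation}
c_i=\operatorname{Re}\bra{\chi_i}W_ib_i^\dagger\ket\psi,\qquad
\ket{\chi_i}=(\ket0\!\bra1)_Q\,W_i\ket\psi .
\end{equation}
The vector $\ket{\chi_i}$ has squared norm $\mu_i$. It is fixed by $\Pi$, because it is obtained from $\ket\psi$ by acting on $A$ alone. The Cauchy--Schwarz inequality gives $2c_i\le\mu_i+\|\Pi b_i^\dagger\psi\|^2$. With Eq.~\eqref{eq:dw} and $\nu_i=\|b_i\psi\|^2$, this becomes
\begin{equation}
\delta_i-2p_{11}^{(i)}\le\|\Pi b_i^\dagger\psi\|^2-\|b_i\psi\|^2 .
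\end{equation}
The right side is an average over the Schmidt vectors of $R$. It is thus enough to bound its sum over $I$ with $\psi$ replaced by a unit vector $\varphi$ in the range of $\Pi$.

Put $z_i=\bra\varphi b_i\ket\varphi$, $u_i=(b_i^\dagger-\bar z_i)\varphi$ and $v_i=(b_i-z_i)\varphi$. Let $\Pi'=\Pi-\ket\varphi\!\bra\varphi$, which has rank at most $D-1$. The terms $|z_i|^2$ cancel, leaving
\begin{equation}
\|\Pi b_i^\dagger\varphi\|^2-\|b_i\varphi\|^2=\|\Pi'u_i\|^2-\|v_i\|^2 .
\end{equation}
Operators on different photons commute, so $\braket{u_i|u_l}=\braket{v_l|v_i}$ for $i\neq l$. Since $[b_i,b_i^\dagger]\le1$, we also have $\|u_i\|^2\le1+\|v_i\|^2$. The Gram matrix of the $u_i$ is therefore at most $1+\Gamma$, where $\Gamma_{il}=\braket{v_l|v_i}$ is positive semidefinite.

By Ky Fan's principle, $\sum_i\|\Pi'u_i\|^2$ is at most the sum of the $D-1$ largest eigenvalues of that Gram matrix. This is at most $D-1+\Tr\Gamma$, and $\Tr\Gamma=\sum_i\|v_i\|^2$. Equation~\eqref{eq:BS} follows.

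Now return to the measurements of Appendix~\ref{app:entropy}. At each step and in each branch, apply Eq.~\eqref{eq:BS} to the unmeasured photons of positive excess, in the bases of Appendix~\ref{app:local}. Equation~\eqref{eq:J2} gives
\begin{equation}
\sum_{i\in U_t}\delta_i^{(t)}\le D-1+68\sum_{i\in U_t}J_i^{(t)} .
\end{equation}
Take the mean, divide by $M-t$, and use Eqs.~\eqref{eq:chain} and \eqref{eq:mart}:
\begin{equation}
\frac\Delta M-\frac{D-1}{M-t}\le68\,(S_t-S_{t+1}).
\end{equation}
Sum over $0\le t<yM$, where $0<y<1$ and $yM$ is an integer. Since $\sum_t(M-t)^{-1}\le-\ln(1-y)$,
\begin{equation}
y\Delta\le L-(D-1)\ln(1-y),\qquad L=68N\ln2 .
\end{equation}
Padding with product photons leaves $\Delta$ unchanged and makes $M$ arbitrarily large, so this holds for every $0<y<1$. Use $-\ln(1-y)\le y+y^2/[2(1-y)]$ and put $s=y/(1-y)$:
\begin{equation}
\Delta\le D-1+L+\frac Ls+\frac{(D-1)s}2 .
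\end{equation}
The best $s$ gives $\Delta\le D-1+L+\sqrt{2(D-1)L}$. This holds for every record, and $L<48N$. As $\delta$ times the mean photon number is at most the mean of $\Delta$, Eq.~\eqref{eq:ub3} follows.

\section{One memory qubit, and simple decoders}
\label{app:single}

The following argument combines the single-filter reduction of Ref.~\cite{VV}, a dimension count as in Ref.~\cite{Rana}, and the sharing bound for Werner states \cite{JV}.

Let $T_d$ be the swap on $\mathbb C^d\otimes\mathbb C^d$, so that $2\ket\Phi\!\bra\Phi-1=-(Y\otimes1)T_2(Y\otimes1)$. Absorb $Y$ into the Kraus operators $a_\gamma$ of the decoder. If $\rho_i$ is the state of $A$ and photon $i$, then $\delta_i=-\sum_\gamma q_i(a_\gamma)$, where
\begin{equation}
q_i(a)=\Tr\big[\rho_i\,(a^\dagger\otimes1)T_2(a\otimes1)\big].
\end{equation}
This is a Hermitian form on $2\times D$ matrices. It is nonnegative when $a$ has rank one, because the operator multiplying $\rho_i$ is then a tensor product of positive operators.

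We claim that, for any contractions $a_i$,
\begin{equation}
\sum_iq_i(a_i)\geq-(D-1).
\label{eq:JM}
\end{equation}
Comparing matrix elements on product vectors shows that $(a^\dagger\otimes1)T_2(a\otimes1)=(1\otimes a)T_D(1\otimes a^\dagger)$. Extend $a_i^\dagger$ to the isometry $a_i^\dagger\oplus(1-a_ia_i^\dagger)^{1/2}$ from photon $i$ into $\mathbb C^D\oplus\mathbb C^2$. The sum in Eq.~\eqref{eq:JM} becomes an expectation value of $\sum_i(T_D\oplus0)_i$. This operator is block diagonal, and each block is a sum of swaps between $A$ and other copies of $\mathbb C^D$.

Such a sum is a Jucys--Murphy element. Each of its eigenvalues is the column index minus the row index of a box in a Young diagram \cite{OV}. By Schur--Weyl duality the diagram has at most $D$ rows, which proves Eq.~\eqref{eq:JM}.

If each decoder has at most $\ell$ Kraus operators with $q_i<0$, then $\ell$ applications of Eq.~\eqref{eq:JM} give $\Delta\le\ell(D-1)$. In particular, $\Delta\le2^N-1$ when each decoder has only one Kraus operator of rank two.

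For a general decoder, mix the Kraus operators unitarily so that $q_i$ is diagonal on them. Those with $q_i<0$ are then linearly independent, and $q_i$ is negative definite on their span. But any $D$ independent $2\times D$ matrices $a_\gamma$ have a rank-one matrix in their span. To see this, note that the determinant with rows $z^{T}a_\gamma$ is a homogeneous polynomial of degree $D$ in $z\in\mathbb C^2$. It vanishes at some $z\neq0$, and a nonzero combination $a$ then has $z^Ta=0$. Hence $\ell\le D-1$, and
\begin{equation}
\Delta\le(2^N-1)^2
\end{equation}
for all decoders. For $N=3$ this is 49. For $N=1$ it gives $\Delta\le1$, in agreement with singlet monogamy \cite{KKR,Sak}. A padded Bell pair attains this value, so $G_1(F)=1/\delta$.

\section{Enhancement at all fidelities}
\label{app:law}

Since $N\le2^N/2$, Eq.~\eqref{eq:ub3} is at most $33\times2^N$. Since $\ln(2/\delta)\le1.9\max\{2,\ln(1/3\delta)\}$, Eq.~\eqref{eq:ub2} is at most $8N/[\delta\log_2(2/\delta)]$. This proves the upper bound in Eq.~\eqref{eq:law}.

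For $\delta\geq1/4$ we have $\delta\log_2(2/\delta)\geq3/4$, so the lower bound follows from $E_N\geq N$. For $\delta<1/4$, put
\begin{equation}
n=\min\{N,\lfloor\log_2(1/2\delta)\rfloor\}\geq1 ,
\end{equation}
where $1/2\delta$ means $1/(2\delta)$. Divide the register into $\lfloor N/n\rfloor\geq N/(2n)$ groups of $n$ qubits. In each, run the first protocol with $K=m=2^n-1$. Equation~\eqref{eq:Delta} gives $\Delta_m\geq2^{n-1}$, so each photon has an excess of at least $2^{-n-1}\geq\delta$. If $n=N$, then $E_N\geq2^{N-1}\geq B/2$. Otherwise $2^n>1/(4\delta)$, and
\begin{equation}
E_N(F)\geq\frac N{2n}\,2^{n-1}\geq\frac{N}{16\,\delta\log_2(2/\delta)}\geq\frac B{16}.
\end{equation}

\end{document}
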